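\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[reqno,tbtags]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Neumann eigenvalues of isosceles triangles:\\ a short proof of monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Laugesen--Siudeja monotonicity conjecture for
isosceles triangles, first established by Dai, Sun and Zhang. Normalized by
the squared diameter, the lowest positive symmetric Neumann eigenvalue is a
strictly increasing function of the apex angle, and the lowest antisymmetric
one is strictly monotone on each side of its minimum at $\pi/3$. One energy
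inequality, obtained by reflecting each slice of the half-triangle in its
midpoint, handles the symmetric eigenvalue for all angles up to $\pi/3$.
It rests on the one-dimensional Poincar\'e inequality and the value of the
first positive equilateral eigenvalue.
\end{abstract}

\medskip
\noindent\textit{Keywords.} Neumann eigenvalue; Isosceles triangle;
Monotonicity; Poincar\'e inequality
\par\smallskip
\noindent\textit{2020 Mathematics Subject Classification.} 35P15; 35J25

\section{Introduction and main result}

This note concerns the lowest frequencies of a free membrane in the shape of
an isosceles triangle, as the apex angle opens and the diameter stays fixed.
Laugesen and Siudeja~\cite{LSmin} showed that, among triangles of a given
diameter, the first positive Neumann eigenvalue approaches its infimum along
thin isosceles triangles. They later conjectured how the eigenvalues behave
along the entire isosceles family \cite[Conjecture~6.41]{LSchapter}.

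Write $T_\theta$ for an isosceles triangle whose equal sides meet at the angle
$\theta\in(0,\pi)$, and $D_\theta$ for its diameter. Let $\mu_S(T_\theta)$ be
the least positive Neumann eigenvalue having an eigenfunction symmetric about
the axis, and let $\mu_A(T_\theta)$ be the least one having an antisymmetric
eigenfunction. Dai, Sun and Zhang \cite[Theorem~1.1]{DSZ} proved the
conjecture in the following form, and we give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
As functions of $\theta$,
\begin{enumerate}
\item[\rm(i)] $\mu_S(T_\theta)D_\theta^2$ increases strictly on $(0,\pi)$;
\item[\rm(ii)] $\mu_A(T_\theta)D_\theta^2$ decreases strictly on $(0,\pi/3]$
and increases strictly on $[\pi/3,\pi)$. Its minimum value is $16\pi^2/9$ and
is taken only at $\theta=\pi/3$.
\end{enumerate}
\end{theorem}

The theorem contains the result \cite[Theorem~3.1]{LSmin} that fundamental
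modes are symmetric when $\theta<\pi/3$, which our argument does not use.

The hard case is (i) for $\theta\le\pi/3$. On a fixed reference triangle, with
$t=\tan^2(\theta/2)$, it comes down to the inequality
$\norm{v_x}<t\norm{v_y}$ between the derivatives of the eigenfunction $v$
across and along the axis. In \cite{DSZ} this is proved by two separate
arguments. For $t\le2/9$, the eigenvalue equation is tested with $v$ minus its
slice average, and the result is combined with a weighted trace estimate and a
quartic trial function. For $2/9\le t\le1/3$, a monotonicity lemma for
directional energies is combined with explicit integrals of the equilateral
eigenfunction. Both arguments feed into an almost-everywhere formula for the
derivative of the eigenvalue.

We keep the test function of \cite{DSZ} and estimate the resulting identity
differently. First, we differentiate the slice average along rays from the
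apex. No boundary term appears, and the axial energy enters through an exact
square. Second, we split the remainder into odd and even parts about the
midpoint of each slice. The even part obeys a Poincar\'e inequality four times
as strong. The outcome is
\[
\norm{v_x}^2\le\tfrac{21}{22}\,t^2\norm{v_y}^2
\qquad\text{for all }0<t\le1/3.
\]
Thus the second range disappears, and with it the monotonicity lemma and the
equilateral integrals. We also need no trace estimate, no polynomial trial
function and no differentiation of eigenvalues.

The remaining ingredients are known. The comparison of isosceles triangles by
linear maps and directional energies is due to Laugesen and Siudeja
\cite[Section~5.2]{LSmin}, and our normalization follows
\cite[Section~2]{DSZ}. Lemma~\ref{lem:positive} is an observation found in
Laugesen, Pan and Son~\cite{LPS}. Steps~1 and~3 below are short versions of
Steps~1 and~4 in \cite{DSZ}. As noted there, the decreasing part of (ii) also
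follows from work of Gui, Hu, Li and Zhang~\cite{GHLZ}. The thin-angle
expansion \cite[Theorem~1.2]{DSZ} is a separate result and is not treated here.

Section~\ref{sec:reference} sets up the variational problem, and
Section~\ref{sec:proof} contains the proof.

\section{Reduction to a fixed triangle}\label{sec:reference}

By scale invariance we may give $T_\theta$ the vertices $(0,0)$ and
$(\pm\sin\frac\theta2,\cos\frac\theta2)$. Its right half is the image of
\[
\Delta=\{(x,y):0<x<y<1\}
\]
under $(x,y)\mapsto(x\sin\frac\theta2,\,y\cos\frac\theta2)$. All functions are
real, and $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ refer to $L^2(\Delta)$.
The two symmetry classes correspond to the spaces
\[
V_S=\{v\in H^1(\Delta):\ip{v}{1}=0\},\qquad
V_A=\{v\in H^1(\Delta):v=0\text{ on }x=0\}.
\]
We omit the subscript $S$ or $A$ in statements that hold for both classes.
For $t>0$ put
\[
h(t)=\min_{v\in V,\ \norm v=1}\bigl(\norm{v_x}^2+t\norm{v_y}^2\bigr),
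\qquad F(t)=\frac{1+t}{t}\,h(t).
\]
The minimum is positive and is attained, by the compactness of the embedding
$H^1(\Delta)\subset L^2(\Delta)$. A minimizer $v$, always taken with
$\norm v=1$, satisfies
\begin{equation}\label{eq:weak}
\ip{v_x}{\eta_x}+t\ip{v_y}{\eta_y}=h(t)\ip{v}{\eta}
\qquad\text{for all }\eta\in V.
\end{equation}
In the symmetric class \eqref{eq:weak} also holds for constant $\eta$, and
hence for all $\eta\in H^1(\Delta)$.

Let $t=\tan^2(\theta/2)$, an increasing function of $\theta$ which equals
$1/3$ at $\theta=\pi/3$. Since $\sin^{-2}(\theta/2)=(1+t)/t$ and
$\cos^{-2}(\theta/2)=1+t$, changing variables in the Rayleigh quotient gives
$\mu(T_\theta)=F(t)$. Also $D_\theta=\max\{1,2\sin(\theta/2)\}$, so
\begin{equation}\label{eq:normalized}
\mu(T_\theta)D_\theta^2=
\begin{cases}
F(t),&0<t\le1/3,\\
4h(t),&t\ge1/3.
\end{cases}
\end{equation}
Using a minimizer $v$ at $t$ as a trial function at any $s>0$, we get
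\begin{align}
h(s)-h(t)&\le(s-t)\norm{v_y}^2,\label{eq:compare-h}\\
F(s)-F(t)&\le\frac{t-s}{st}\bigl(\norm{v_x}^2-st\norm{v_y}^2\bigr).
\label{eq:compare-F}
\end{align}

We quote two classical facts. The first is that the equilateral triangle of
side one has first positive Neumann eigenvalue $16\pi^2/9$, with one symmetric
and one antisymmetric eigenfunction; see \cite{McC} or
\cite[Section~4]{LSmin}. Hence $h_S(1/3)=h_A(1/3)=4\pi^2/9$. As $h$ is
nondecreasing,
\begin{equation}\label{eq:upper}
h(t)\le\frac{4\pi^2}{9}\qquad\text{for }0<t\le1/3.
\end{equation}
The second is the Poincar\'e inequality for $f\in H^1(0,\ell)$:
\begin{equation}\label{eq:poincare}
\int_0^\ell f'^2\ge\frac{\pi^2}{\ell^2}\int_0^\ell f^2
\quad\text{if }\int_0^\ell f=0,\qquad
\int_0^\ell f'^2\ge\frac{\pi^2}{4\ell^2}\int_0^\ell f^2
\quad\text{if }f(0)=0.
\end{equation}
We apply it on the \emph{slices} $\{0<x<y\}$, $y$ fixed, all of which have
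length less than one.

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of Theorem 1.1}}
\label{sec:proof}

\subsection{Two lemmas on directional energies}

The first lemma provides the strict inequalities.

\begin{lemma}\label{lem:positive}
For every $t>0$, a minimizer $v$ in either class has $\norm{v_y}>0$.
\end{lemma}

\begin{proof}
Otherwise $v=f(x)$, and compactly supported test functions in \eqref{eq:weak}
give $-f''=h(t)f$ on $(0,1)$. Then $v$ is smooth on $\overline\Delta$, so it
satisfies the natural boundary condition $v_x-tv_y=0$ on the edge $x=y$
pointwise. This says $f'\equiv0$. Hence $h(t)f\equiv0$, which is impossible.
\end{proof}

The second lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
If $0<t\le1/3$ and $v$ is a minimizer for $h_S(t)$, then
\[
\norm{v_x}^2\le\frac{21}{22}\,t^2\norm{v_y}^2.
\]
\end{lemma}

\begin{proof}
The slice average
\[
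Pf(y)=\int_0^1f(\sigma y,y)\dd\sigma
\]
is the orthogonal projection of $L^2(\Delta)$ onto the functions of $y$ alone.
For $f\in C^1(\overline\Delta)$, differentiation under the integral sign gives
\[
(Pf)_y=Pf_y+P\bigl(\tfrac xy f_x\bigr).
\]
Since $0<x/y<1$, density shows that $P$ maps $H^1(\Delta)$ into itself and that
this formula holds for every $f\in H^1(\Delta)$.

Put $w=v-Pv$. Then $w_x=v_x$, $\ip vw=\norm w^2$, and
\[
\ip{v_y}{w_y}=\norm{v_y-Pv_y}^2-\ip{Pv_y}{\tfrac xy v_x}.
\]
Take $\eta=w$ in \eqref{eq:weak}, discard the square, and use
\eqref{eq:upper}. With $g=tPv_y$ we obtain
\begin{equation}\label{eq:test}
\norm{v_x}^2\le\frac{4\pi^2}{9}\norm w^2+\ip{g}{\tfrac xy v_x},
\qquad \norm g\le t\norm{v_y}.
\end{equation}

The map $(x,y)\mapsto(y-x,y)$ reflects each slice in its midpoint. Let $w^o$
and $w^e$ be the odd and even parts of $w$ under this map, and set $p=w^o_x$,
$q=w^e_x$. Then $p$ is even, $q$ is odd, and $v_x=p+q$. Odd and even functions
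are orthogonal, so
\[
\norm w^2=\norm{w^o}^2+\norm{w^e}^2,\qquad
\norm{v_x}^2=\norm p^2+\norm q^2.
\]
Both $w$ and $w^o$ have mean zero on almost every slice, and therefore so does
$w^e$. Being even, $w^e$ has mean zero on each \emph{half} of such a slice.
Thus \eqref{eq:poincare} gives $\pi^2\norm{w^o}^2\le\norm p^2$ and
$4\pi^2\norm{w^e}^2\le\norm q^2$, whence
\begin{equation}\label{eq:mass}
\frac{4\pi^2}{9}\norm w^2\le\frac49\norm p^2+\frac19\norm q^2.
\end{equation}

Next write $x/y=\frac12+z$. The function $z$ is odd, and $z^2$ has mean $1/12$
on each slice. The function $g$ is constant on slices, so it is even and
$\norm{zg}^2=\norm g^2/12$. By parity and the inequality $2ab\le a^2+b^2$,
\begin{equation}\label{eq:cross}
\ip{g}{\tfrac xy v_x}=\frac12\ip gp+\ip{zg}{q}
\le\frac14\norm p^2+\frac12\norm q^2+\Bigl(\frac14+\frac1{24}\Bigr)\norm g^2.
\end{equation}
Inserting \eqref{eq:mass} and \eqref{eq:cross} into \eqref{eq:test} yields
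\[
\norm{v_x}^2\le\frac{25}{36}\norm p^2+\frac{22}{36}\norm q^2+\frac7{24}\norm g^2
\le\frac{25}{36}\norm{v_x}^2+\frac7{24}\,t^2\norm{v_y}^2.
\]
Since $\frac{36}{11}\cdot\frac7{24}=\frac{21}{22}$, the lemma follows.
\end{proof}

\subsection{Monotonicity of the two branches}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each step $v$ denotes a minimizer at $t$ in the class under discussion.

\textbf{Step 1: both classes for $\theta\ge\pi/3$.}
If $0<s<t$, then $h(s)<h(t)$ by \eqref{eq:compare-h} and
Lemma~\ref{lem:positive}. By \eqref{eq:normalized}, both normalized eigenvalues
increase strictly on $[\pi/3,\pi)$.

\textbf{Step 2: the symmetric class for $\theta\le\pi/3$.}
Let $\frac{21}{22}t<s<t\le1/3$. The two lemmas give
$\norm{v_x}^2<st\norm{v_y}^2$, so $F_S(s)<F_S(t)$ by \eqref{eq:compare-F}.
Any two points of $(0,1/3]$ are joined by finitely many such steps. Hence
$F_S$ increases strictly on $(0,1/3]$.

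\textbf{Step 3: the antisymmetric class for $\theta\le\pi/3$.}
Let $0<t<s\le1/3$. Since $v$ vanishes on $x=0$, \eqref{eq:poincare} gives
$\norm{v_x}^2\ge\pi^2/4$. Together with \eqref{eq:upper}, this shows
\[
st\norm{v_y}^2\le t\norm{v_y}^2=h_A(t)-\norm{v_x}^2
\le\frac{4\pi^2}{9}-\frac{\pi^2}{4}<\frac{\pi^2}{4}\le\norm{v_x}^2.
\]
Now $t-s<0$, so \eqref{eq:compare-F} gives $F_A(s)<F_A(t)$.

In view of \eqref{eq:normalized}, Steps~1 and~2 prove (i). Steps~1 and~3 prove
(ii), the minimum value being $4h_A(1/3)=16\pi^2/9$.
\end{proof}

\end{document}
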